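\documentclass[a4paper,11pt]{article}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm,booktabs,fullpage,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\PP{\mathbb{P}}
\newcommand\CC{\mathbb{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\XX{\mathcal{X}}
\newcommand\TT{\mathrm{T}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\vect[1]{\boldsymbol{#1}}
\newcommand\Dfour{\widetilde{\mathrm{D}}_4}
\DeclareMathOperator\Bl{Bl}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\vol{vol}

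\title{K-unstable Fano manifolds\\without vector fields and without deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that an infinitesimally rigid Fano manifold
  without holomorphic vector fields need not be K\"ahler--Einstein:
  K-unstable examples exist in dimension~$n$ if and only if~$n\geq 4$.
  From exceptional representations of the extended Dynkin quiver~$\Dfour$
  we moreover obtain series of examples of Picard rank five,
  whose greatest Ricci lower bounds tend to zero
  and whose tangent bundles are eventually unstable.
\end{abstract}

\tableofcontents

\section{Introduction}
We study complex Fano manifolds which have
neither infinitesimal automorphisms nor infinitesimal deformations,
and ask whether they must carry a K\"ahler--Einstein metric.
We answer this question in every dimension.

The obstructions of Matsushima \cite{Mat57} and Futaki \cite{Fut83}
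both come from holomorphic vector fields,
and a folklore conjecture predicted that
a Fano manifold without vector fields is K\"ahler--Einstein.
Tian disproved it using deformations of the Mukai--Umemura threefold \cite{Tia97}.
His examples are special members of a family
whose general member is K\"ahler--Einstein \cite{Don08}.
There are also entire families without such metrics:
the threefolds in the Mori--Mukai family~2.23 are K-unstable by Fujita \cite{Fuj16},
and they give further counterexamples to the conjecture,
see \cite[Remark~2.1]{MT22}.
These threefolds are blowups along an elliptic curve, and they have moduli.
The rigid K-unstable examples that we know of,
such as the toric ones or those in \cite{Fuj17}, have vector fields.

To our knowledge, this leaves the conjecture open for infinitesimally rigid manifolds.
Rigid Fano manifolds without vector fields do exist.
The del Pezzo surface of degree~5 is one,
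and there are fourfolds due to Manivel \cite{Man24} and Belmans--Reineke \cite{BR26}.
Moduli spaces for tree-shaped quivers are a general source, see \cite{BBFR25,BBFPR25}.

\paragraph{Setup}
We say that a Fano manifold~$X$ has \emph{acyclic tangent bundle}
if~$\HH^i(X,\TT_X)=0$ for all~$i$.
For~$i\geq 2$ this holds by Akizuki--Nakano vanishing,
so the condition says that~$X$ has finite automorphism group and is infinitesimally rigid.
We call~$X$ \emph{K-unstable} if it is not K-semistable,
which excludes a K\"ahler--Einstein metric.
The failure is measured by the \emph{greatest Ricci lower bound}
\begin{equation}
  R(X)=\sup\{t\in[0,1]\mid\Ric(\omega)\geq t\omega
  \text{ for some K\"ahler form }\omega\in\mathrm{c}_1(X)\}.
\end{equation}

\paragraph{The possible dimensions}
Our main result is the following.

\begin{alphatheorem}
  \label{theorem:dimensions}
  For every~$n\geq 4$ there is a K-unstable Fano manifold
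  of dimension~$n$ with acyclic tangent bundle.

  For~$1\leq n\leq 3$ the only Fano manifold with acyclic tangent bundle
  is the del Pezzo surface of degree~5, which is K\"ahler--Einstein.
\end{alphatheorem}

The second statement is read off from known classification results.
For the first we give a fourfold and a fivefold, both of Picard rank~4, and take products.
The fourfold is obtained from~$\PP^4$ by blowing up
a line, a plane, and a quadric surface meeting the line.
We do not claim that the varieties themselves are new.

\paragraph{The series}
Taking products makes the Picard rank grow,
and says nothing about how unstable the examples can be.
For this we use quiver Grassmannians of exceptional representations of~$\Dfour$.
The vanishing of the cohomology of the tangent bundle
then reduces to the exceptionality of the representation,
and the instability of all members of a series
is governed by a single integral.

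\begin{alphatheorem}
  \label{theorem:series}
  For every~$n\geq 17$, and for~$n=14,15$,
  the dimension vectors in Table~\ref{table:series}
  give a rational Fano manifold~$X_n$ of dimension~$n$ and Picard rank~5
  with the following properties:
  \begin{enumerate}
    \item its tangent bundle is acyclic,
    \item it is K-unstable,
    \item $R(X_n)\leq(1+o(1))\sqrt{5\pi/n}$ as~$n\to\infty$, and
    \item for~$n\gg 0$ its tangent bundle is not slope semistable with respect to~$-K_{X_n}$.
  \end{enumerate}
\end{alphatheorem}

\begin{table}[t]
  \centering
  \begin{tabular}{lcccc}
    \toprule
    $\vect{d}=(N;d_0,d_1,d_2,d_3)$ & range & $\partial(\vect{d})$ & $N-d_0$ & $n$ \\
    \midrule
    $(2m+1;m,m,m,m)$       & $m\geq 4$ & $2$  & $m+1$ & $5m-6$ \\
    $(2m+1;m,m,m,m+1)$     & $m\geq 4$ & $1$  & $m+1$ & $5m-5$ \\
    $(2m+1;m+1,m,m+1,m+1)$ & $m\geq 5$ & $-1$ & $m$   & $5m-4$ \\
    $(2m+1;m,m+1,m+1,m+1)$ & $m\geq 4$ & $-1$ & $m+1$ & $5m-3$ \\
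    $(2m+2;m,m+1,m+1,m+1)$ & $m\geq 4$ & $1$  & $m+2$ & $5m-2$ \\
    \bottomrule
  \end{tabular}
  \caption{Real roots of~$\Dfour$, their defects,
    and the dimensions~$n$ of the associated Fano manifolds.}
  \label{table:series}
\end{table}

We construct the series in Section~\ref{section:construction}
and prove their instability in Section~\ref{section:instability}.
Section~\ref{section:low-dimensional} contains the proof of Theorem~\ref{theorem:dimensions},
and only depends on Section~\ref{section:recollections}.

\paragraph{AI disclosure}
The results and the text of this paper were produced by an AI system,
without computer algebra.

\section{Recollections on K-stability and quivers}
\label{section:recollections}
We work over~$\CC$.
Projective spaces and projective bundles parametrize lines.

\subsection{K-stability}
We need two necessary conditions for K-semistability.
Let~$X$ be a Fano manifold of dimension~$n$.
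For a prime divisor~$E\subset X$ we write
\begin{equation}
  S(E)=\frac{1}{(-K_X)^n}\int_0^\infty\vol(-K_X-tE)\dd t.
\end{equation}

\begin{definition}
  A \emph{Fano degeneration} of~$X$
  is a flat projective~$\mathbb{G}_{\mathrm{m}}$-equivariant morphism~$\XX\to\PP^1$,
  for the standard action on~$\PP^1$, such that
  \begin{itemize}
    \item all fibers are normal and Gorenstein, with ample anticanonical class, and
    \item over~$\PP^1\setminus\{0\}$ it is equivariantly isomorphic
      to~$X\times(\PP^1\setminus\{0\})$, with the trivial action on~$X$.
  \end{itemize}
\end{definition}

\begin{theorem}
  \label{theorem:criteria}
  A K\"ahler--Einstein Fano manifold is K-semistable.
  Moreover:
  \begin{enumerate}
    \item if~$X$ has a Fano degeneration with~$(-K_{\XX/\PP^1})^{n+1}>0$,
      then~$X$ is K-unstable;
    \item if~$E\subset X$ is a prime divisor with~$S(E)>1$,
      then~$X$ is K-unstable and~$R(X)\leq 1/S(E)$.
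  \end{enumerate}
\end{theorem}
The first sentence is due to Tian and Berman \cite{Tia97,Ber16}.
A Fano degeneration is a compactified normal test configuration,
and by the intersection formula of \cite{Wan12,Oda13}
its Donaldson--Futaki invariant is a negative multiple of~$(-K_{\XX/\PP^1})^{n+1}$.
The criterion in~(2) is Fujita's \cite{Fuj16}.
The bound on~$R(X)$ follows from the equality~$R(X)=\min\{1,\delta(X)\}$ of \cite{BBJ21,CRZ19},
as the stability threshold satisfies~$\delta(X)\leq 1/S(E)$ by \cite{BJ20}.

\begin{remark}
  If~$X$ is infinitesimally rigid and K-unstable,
  then so far as smooth Fano deformations are concerned
  its entire deformation class is K-unstable.
  Indeed, deformations of Fano manifolds are unobstructed,
  so~$X$ is a dense open point of its connected component of the moduli stack,
  and K-semistability is an open condition \cite{LWX19}.
\end{remark}

\subsection{Blowups}
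Let~$Y$ be a smooth projective variety of dimension~$r$,
and let~$B\subset Y$ be a local complete intersection
of codimension~$c$ with normal bundle~$\mathrm{N}$.
Let~$\sigma\colon X\to Y$ be the blowup along~$B$, with exceptional divisor~$E$,
and write~$1+s_1+s_2+\ldots=\mathrm{c}(\mathrm{N})^{-1}$.
By \cite[Corollary~4.2.2]{Ful98},
every divisor~$D$ on~$Y$ satisfies
\begin{equation}
  \label{equation:blowup}
  (\sigma^*D-kE)^r=D^r-\sum_{j\geq 0}\binom{r}{c+j}k^{c+j}\int_BD^{r-c-j}s_j.
\end{equation}
If~$B$ is smooth, then~$\mathrm{R}\sigma_*\TT_X$ is the kernel of~$\TT_Y\to\mathrm{N}$.
In this case~$\HH^0(X,\TT_X)$ consists of the vector fields on~$Y$ tangent to~$B$, and
\begin{equation}
  \label{equation:chi}
  \chi(X,\TT_X)=\chi(Y,\TT_Y)-\chi(B,\mathrm{N}).
\end{equation}

\subsection{The four subspace quiver}
We orient~$\Dfour$ so that the central vertex is a source.
A representation~$M$ of dimension vector~$\vect{d}=(N;d_0,d_1,d_2,d_3)$
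consists of linear maps~$A_i\colon V\to W_i$ for~$i=0,\ldots,3$,
where~$\dim V=N$ and~$\dim W_i=d_i$.
The Tits form and the defect are
\begin{equation}
  q(\vect{d})=\sum_{i=0}^3(d_i-N/2)^2,
  \qquad
  \partial(\vect{d})=2N-\sum_{i=0}^3d_i.
\end{equation}
The spaces~$\End(M)$ and~$\Ext^1(M,M)$ are the kernel and the cokernel of
\begin{equation}
  \label{equation:ringel}
  \End(V)\oplus\bigoplus_{i=0}^3\End(W_i)\to\bigoplus_{i=0}^3\Hom(V,W_i),
  \qquad
  (f,(g_i)_i)\mapsto(g_iA_i-A_if)_i.
\end{equation}
We call~$M$ \emph{exceptional} if~$\End(M)=\CC$ and~$\Ext^1(M,M)=0$.
Positive real roots of nonzero defect belong to
preprojective or preinjective representations \cite{GP72,DR76},
which gives the following.

\begin{theorem}
  \label{theorem:exceptional}
  If~$q(\vect{d})=1$ and~$\partial(\vect{d})\neq 0$,
  then there is an exceptional representation of dimension vector~$\vect{d}$.
  Its isomorphism class is open and dense in~$\bigoplus_i\Hom(V,W_i)$.
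\end{theorem}

All dimension vectors in Table~\ref{table:series} satisfy these two conditions.

\section{The construction}
\label{section:construction}
One of the four maps of an exceptional representation
will define the blowup of a projective space along a linear subspace,
which is the source of the instability.
The other three will define divisors, which remove all vector fields.

\subsection{Quiver Grassmannians of exceptional representations}
Let~$M$ be an exceptional representation of dimension vector~$\vect{d}$, and write
\begin{equation}
  d=d_0,\qquad l=N-d_0,\qquad a=l-2.
\end{equation}
We assume throughout that~$l\geq 4$, and that~$3\leq d_i\leq N$ for all~$i$.
As~$M$ is a general representation, the map~$A_0$ is surjective.
Let~$L$ be its kernel, which has dimension~$l$, and let
\begin{equation}
  Y=\Bl_{\PP(L)}\PP(V)=\{([x],[w])\in\PP(V)\times\PP(W_0)\mid A_0x\in\CC w\}.
\end{equation}
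On~$Z=Y\times\prod_{i=1}^3\PP(W_i^\vee)$
we denote by~$H$, $h$ and~$h_i$ the hyperplane classes
of~$\PP(V)$, $\PP(W_0)$ and~$\PP(W_i^\vee)$.
The exceptional divisor of~$Y$ is~$\PP(L)\times\PP(W_0)$, and its class is~$H-h$.

\begin{definition}
  We let~$X=X(\vect{d})\subset Z$ be the subscheme of tuples~$([x],[w],[y_1],[y_2],[y_3])$
  for which~$y_i(A_ix)=0$ for~$i=1,2,3$.
  We let~$E\subset X$ be the preimage of the exceptional divisor of~$Y$.
\end{definition}

Thus~$X$ is the Grassmannian of subrepresentations of~$M$
of dimension vector~$(1;1,d_1-1,d_2-1,d_3-1)$.
Its smoothness is a special case of a result of Caldero--Reineke \cite{CR08}.
Here Bertini's theorem suffices.

\begin{proposition}
  \label{proposition:fano}
  The scheme~$X$ is a rational Fano manifold of Picard rank~5
  and dimension~$n=N+d_1+d_2+d_3-7$, with
  \begin{equation}
    \label{equation:anticanonical}
    -K_X=aH+(d-1)h+\sum_{i=1}^3(d_i-1)h_i.
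  \end{equation}
  The divisor~$E$ is prime.
\end{proposition}

\begin{proof}
  The isomorphism class of~$M$ is open,
  so we may fix~$A_0$ and assume that~$(A_1,A_2,A_3)$ is general.
  Then~$A_i$ is a general section of the globally generated bundle~$\OO_Z(H+h_i)$.
  Hence~$X$ and~$E$ are smooth of the expected dimension.
  The fibers of~$X\to Y$ are nonempty products of projective spaces,
  so~$X$ and~$E$ are connected.
  Adjunction and~$-K_Y=(l+1)H+(d-1)h$ give \eqref{equation:anticanonical}.
  All its coefficients are positive, so it is ample.

  For~$\emptyset\neq I\subset\{1,2,3\}$,
  the locus in~$Y$ where~$A_ix=0$ precisely for~$i\in I$
  is empty or of codimension~$\sum_{i\in I}d_i$, again by generality.
  Its preimage in~$X$ has codimension~$\sum_{i\in I}(d_i-1)\geq 2$.
  Over the complement of these loci,
  $X$ is a fiber product of three projective bundles of positive relative dimension.
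  This gives the rationality and the Picard rank.
\end{proof}

\subsection{The cohomology of the tangent bundle}

\begin{proposition}
  \label{proposition:acyclic}
  The tangent bundle of~$X$ is acyclic.
\end{proposition}

\begin{proof}
  The Koszul resolution of~$\OO_X$ has summands~$\mathcal{K}_I=\OO_Z(-\sum_{j\in I}(H+h_j))$
  for~$I\subset\{1,2,3\}$.
  If a vector bundle is pulled back from the product of the factors other than~$\PP(W_j^\vee)$,
  then its tensor product with~$\mathcal{K}_I$ has no cohomology when~$j\in I$.
  For the pullback of~$\TT_Y$ this disposes of all~$I\neq\emptyset$.
  For the pullback of~$\TT_{\PP(W_i^\vee)}$ and for~$\OO_Z(H+h_i)$
  the only remaining nonempty subset is~$I=\{i\}$.
  In the first case the tensor product has no cohomology, because~$\OO_Y(-H)$ has none.
  In the second case it is~$\OO_Z$.

  The toric Fano manifold~$Y$ satisfies~$\HH^{>0}(Y,\TT_Y)=0$ by Bott vanishing,
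  and~$\HH^0(Y,\TT_Y)=\mathfrak{p}/\CC$,
  where~$\mathfrak{p}\subset\End(V)$ is the stabilizer of~$L$.
  So~$\TT_Z|_X$ and the normal bundle of~$X$ have no higher cohomology,
  and the cohomology of~$\TT_X$ is that of the two-term complex
  \begin{equation}
    \label{equation:two-term}
    \mathfrak{p}/\CC\oplus\bigoplus_{i=1}^3\End(W_i)/\CC
    \to
    \bigoplus_{i=1}^3\Hom(V,W_i)/\CC A_i.
  \end{equation}
  The map differentiates the equations,
  so up to sign it is induced by \eqref{equation:ringel}.

  As~$A_0$ is surjective,
  the component~$\End(V)\oplus\End(W_0)\to\Hom(V,W_0)$ of \eqref{equation:ringel}
  is surjective, and its kernel projects isomorphically to~$\mathfrak{p}$.
  Since~$M$ is exceptional,
  the map~$\mathfrak{p}\oplus\bigoplus_{i=1}^3\End(W_i)\to\bigoplus_{i=1}^3\Hom(V,W_i)$
  is therefore surjective, with kernel spanned by the identity.
  It maps the four-dimensional space of scalars onto~$\bigoplus_{i=1}^3\CC A_i$.
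  Hence \eqref{equation:two-term} is bijective.
\end{proof}

\section{Instability of the series}
\label{section:instability}
We express~$S(E)$ as the mean of a polynomial density on an interval,
and then estimate this mean.
A similar integral appears in \cite[\S2]{Del22}
for the blowup of a projective space along two complementary subspaces.

\subsection{The destabilizing divisor}
Define
\begin{equation}
  p(u)=\sum_{k=0}^3\binom{3}{k}\frac{u^{a+1-k}}{(a+1-k)!},
  \qquad
  g(t)=(d-1+t)^{d-1}p(a-t).
\end{equation}

\begin{lemma}
  \label{lemma:density}
  We have
  \begin{equation}
    S(E)=\frac{\int_0^atg(t)\dd t}{\int_0^ag(t)\dd t},
    \qquad
    \frac{nE\cdot(-K_X)^{n-1}}{(-K_X)^n}=\frac{g(0)}{\int_0^ag(t)\dd t}.
  \end{equation}
\end{lemma}

\begin{proof}
  Put~$b_i=d_i-1$ and~$D(u,v)=uH+vh+\sum_{i=1}^3b_ih_i$.
  Integrating~$\mathrm{e}^{b_ih_i}(H+h_i)$ over~$\PP(W_i^\vee)=\PP^{b_i}$
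  gives~$(1+H)b_i^{b_i}/b_i!$.
  With~$C=\prod_{i=1}^3b_i^{b_i}/b_i!$ we obtain
  \begin{equation}
    \label{equation:volume}
    \frac{D(u,v)^n}{n!}=C\int_Y\mathrm{e}^{uH+vh}(1+H)^3.
  \end{equation}
  The same computation over~$\PP(L)\times\PP(W_0)=\PP^{a+1}\times\PP^{d-1}$ gives
  \begin{equation}
    \label{equation:restricted-volume}
    \frac{E\cdot D(u,v)^{n-1}}{(n-1)!}=C\frac{v^{d-1}}{(d-1)!}p(u).
  \end{equation}
  The divisor~$-K_X-tE=D(a-t,d-1+t)$ is nef for~$0\leq t\leq a$.
  For~$t=a$ it is pulled back from~$\PP(W_0)\times\prod_{i=1}^3\PP(W_i^\vee)$,
  which has dimension~$n-l+3<n$.
  So its volume vanishes for~$t\geq a$.
  For~$0\leq t\leq a$,
  differentiating the volume and using \eqref{equation:restricted-volume} shows that
  \begin{equation}
    \vol(-K_X-tE)=\frac{n!\,C}{(d-1)!}\int_t^ag(\tau)\dd\tau.
  \end{equation}
  Both formulas follow.
\end{proof}

\begin{theorem}
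  \label{theorem:unstable}
  If~$l\geq 5$ and~$d\geq 4$, then~$S(E)>1$.
  In particular, $X$ is K-unstable.
\end{theorem}

\begin{proof}
  We have to show that~$\int_0^a(t-1)g(t)\dd t>0$ for~$a\geq 3$.
  The function~$w(t)=(d-1+t)^{d-1}/(3+t)^3$ is nondecreasing for~$t\geq 0$,
  as its logarithmic derivative is~$\frac{d-1}{d-1+t}-\frac{3}{3+t}$.
  Thus~$(t-1)w(t)\geq(t-1)w(1)$, and we may assume that~$d=4$.

  Write~$T_j=a^j/j!$.
  The beta integral gives
  \begin{equation}
    \int_0^at^jp(a-t)\dd t=j!\sum_{k=0}^3\binom{3}{k}T_{a+2+j-k}.
  \end{equation}
  Using~$(t-1)(3+t)^3=t^4+8t^3+18t^2-27$ and~$T_{a-1}=T_a$, we find
  \begin{equation}
    \frac13\int_0^a(t-1)g(t)\dd t
    =8T_{a+6}+40T_{a+5}+84T_{a+4}+92T_{a+3}+43T_{a+2}-15T_{a+1}-36T_a.
  \end{equation}
  Divide the right-hand side by~$T_{a+1}$.
  For~$j\geq 2$ the ratio~$T_{a+j}/T_{a+1}=\prod_{i=2}^j\frac{a}{a+i}$ increases with~$a$,
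  whereas~$T_a/T_{a+1}=1+1/a$ decreases.
  So the quotient is smallest for~$a=3$, where it equals
  \begin{equation}
    \frac{9}{70}+\frac{27}{14}+\frac{54}{5}+\frac{138}{5}+\frac{129}{5}-15-48=\frac{114}{35}>0.
  \end{equation}
  We conclude by Theorem~\ref{theorem:criteria}.
\end{proof}

\subsection{Asymptotics}
We now let~$m\to\infty$ in any row of Table~\ref{table:series},
so that~$a=m+O(1)$, $d=m+O(1)$ and~$n=5m+O(1)$.

\begin{lemma}
  \label{lemma:gaussian}
  We have~$\int_0^ag(t)\dd t\sim g(0)\sqrt{\pi m}/2$ and~$S(E)\sim\sqrt{m/\pi}$.
\end{lemma}

\begin{proof}
  The polynomial~$p$ has nonnegative coefficients,
  and its monomials have degrees between~$a-2$ and~$a+1$.
  For~$0\leq t\leq a$ this gives
  \begin{equation}
    \Bigl(1+\frac{t}{d-1}\Bigr)^{d-1}\Bigl(1-\frac ta\Bigr)^{a+1}
    \leq\frac{g(t)}{g(0)}\leq
    \Bigl(1+\frac{t}{d-1}\Bigr)^{d-1}\Bigl(1-\frac ta\Bigr)^{a-2}.
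  \end{equation}
  For~$t=\tau\sqrt{m}$ with~$\tau$ fixed, both bounds tend to~$\mathrm{e}^{-\tau^2}$.
  For~$a\geq 4$ the logarithm of the upper bound is at most
  \begin{equation}
    t-(a-2)\Bigl(\frac ta+\frac{t^2}{2a^2}\Bigr)\leq 2-\frac{t^2}{4a}\leq 2-\frac{\tau^2}{4},
  \end{equation}
  where we use that~$a\leq m$ in every row.
  By dominated convergence, the integrals of~$g(t)/g(0)$ and~$tg(t)/g(0)$
  are asymptotic to~$\sqrt{\pi m}/2$ and~$m/2$.
  Now apply Lemma~\ref{lemma:density}.
\end{proof}

\begin{proposition}
  \label{proposition:tangent-unstable}
  For~$m\gg 0$ the bundle~$\TT_X$ is not slope semistable with respect to~$-K_X$.
\end{proposition}

\begin{proof}
  For a divisor~$G$ write~$\deg G=nG\cdot(-K_X)^{n-1}/(-K_X)^n$,
  so that~$\TT_X$ has slope~1.
  The polynomial \eqref{equation:volume} in~$(u,v)$
  has nonnegative coefficients and degree at most~$N-1$.
  Its logarithmic partial derivatives at~$(a,d-1)$ are~$\deg H$ and~$\deg h$.
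  Euler's identity for its homogeneous parts therefore gives
  \begin{equation}
    N-1\geq a\deg H+(d-1)\deg h=(N-3)\deg h+a\deg E.
  \end{equation}
  By Lemmas~\ref{lemma:density} and~\ref{lemma:gaussian} we have~$\deg E\sim 2/\sqrt{\pi m}$.
  Hence
  \begin{equation}
    \deg h\leq 1-\frac{1+o(1)}{\sqrt{\pi m}}<1-\frac1d
  \end{equation}
  for~$m\gg 0$.
  The image of the differential of the surjection~$X\to\PP(W_0)$
  is a torsion-free quotient of~$\TT_X$ of rank~$d-1$ and of degree at most~$d\deg h$.
  Its slope is less than~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:series}]
  Each of the stated dimensions occurs in Table~\ref{table:series},
  and all entries have~$l\geq 5$ and~$d\geq 4$.
  Take~$X_n=X(\vect{d})$, using Theorem~\ref{theorem:exceptional}
  and Proposition~\ref{proposition:fano}.
  The four properties are Proposition~\ref{proposition:acyclic},
  Theorem~\ref{theorem:unstable},
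  Lemma~\ref{lemma:gaussian} combined with Theorem~\ref{theorem:criteria},
  and Proposition~\ref{proposition:tangent-unstable}.
\end{proof}

\section{Low-dimensional examples}
\label{section:low-dimensional}
We first dispose of the dimensions up to three.
In dimensions four and five we then destabilize by explicit Fano degenerations.
Throughout, $F$ denotes the class of a fiber over the base~$\PP^1$,
and~$s$ is a section of~$\OO(F)$ vanishing over~$0$.

\subsection{Surfaces and threefolds}

\begin{proposition}
  \label{proposition:low}
  A Fano manifold of dimension~1, 2 or~3 has acyclic tangent bundle
  if and only if it is the del Pezzo surface of degree~5.
\end{proposition}

\begin{proof}
  The projective line has vector fields.
  A del Pezzo surface of degree~$k$ has~$\chi(\TT_X)=2k-10$,
  and for~$k=5$ it has no vector fields.
  A Fano threefold of Picard rank~$\rho$ has
  \begin{equation}
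    \chi(\TT_X)=\tfrac12(-K_X)^3-18+\rho-\mathrm{h}^{1,2}(X).
  \end{equation}
  In the classification \cite{IP99,MM81} this vanishes only for the families~3.13 and~3.14.
  All their members have infinite automorphism groups by \cite{CPS19}.
\end{proof}

\subsection{A Fano fourfold}
In~$\PP^4$, with coordinates~$x_0,x_1,x_2,z_0,z_1$, and for~$s\in\CC$, consider
\begin{equation}
  \label{equation:centers}
  \begin{gathered}
    \ell=\{x_0=x_1=x_2,\ z_0=z_1\},
    \qquad
    P=\{x_1=z_1=0\},
    \qquad
    \Sigma_s=\{z_0=Q_s=0\},\\
    Q_s=x_0x_2-x_1^2+s^2z_1(z_1-z_0).
  \end{gathered}
\end{equation}
The line~$\ell$ and the plane~$P$ are disjoint,
and both are transverse to the hyperplane~$\Pi=\{z_0=0\}$.
The quadric surface~$\Sigma_s$ meets~$\ell$ in one point~$p_0$,
and it meets~$P$ transversally in two points~$p_1,p_2$.
These three points lie on the smooth conic~$\Sigma_s\cap\{z_1=0\}$.
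The surface~$\Sigma_s$ is smooth for~$s\neq 0$,
and~$\Sigma_0$ is a cone whose vertex lies outside~$\ell\cup P$.

Let~$Y$ be the blowup of~$\PP^4$ along~$\ell$ and~$P$,
with exceptional divisors~$E_\ell$ and~$E_P$.
The strict transform~$\widehat{\Sigma}_s\subset Y$
is the blowup of~$\Sigma_s$ at~$p_0,p_1,p_2$.
The quadric~$Q_s$ vanishes on~$\ell$,
and its restriction to~$\Pi$ has multiplicity one at~$p_0$
and does not vanish identically on~$\Pi\cap P$.
So~$\widehat{\Sigma}_s$ is the complete intersection
of the divisors defined by~$z_0$ and~$Q_s$, of classes~$H$ and~$2H-E_\ell$.
Let~$Y_s$ be the blowup of~$Y$ along~$\widehat{\Sigma}_s$,
with exceptional divisor~$E_\Sigma$, and put~$X_4=Y_1$.

\begin{lemma}
  \label{lemma:fourfold}
  Each~$Y_s$ has ample anticanonical class, and~$Y_0$ is smooth except for one node.
  The Fano fourfold~$X_4$ has acyclic tangent bundle.
\end{lemma}

\begin{proof}
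  The only singular point of~$Y_0$ lies over the vertex of~$\Sigma_0$,
  with local equation~$z_0w=x_0x_2-x_1^2$.
  We have
  \begin{equation}
    -K_{Y_s}=H+(H-E_\ell)+(H-E_P)+(2H-E_\ell-E_\Sigma).
  \end{equation}
  The first three summands are base point free, and their sum is ample on~$Y$.
  The last one is ample over~$Y$.
  It is base point free, because the ideal of~$\widehat{\Sigma}_s$
  is generated by~$Q_s$ and the products of~$z_0$ with sections of~$\OO(H-E_\ell)$.
  Hence~$-K_{Y_s}$ is ample.

  The normal bundles of~$\ell$ and~$P$ both have Euler characteristic~6.
  The normal bundle~$\OO(H)\oplus\OO(2H-E_\ell)$ of~$\widehat{\Sigma}_1$
  has Euler characteristic~$4+8$.
  So \eqref{equation:chi} gives~$\chi(\TT_{X_4})=24-6-6-12=0$,
  and it remains to show that there are no vector fields.

  A vector field on~$X_4$ comes from an endomorphism of~$\CC^5$
  whose vector field on~$\PP^4$ is tangent to~$\ell$, $P$ and~$\Sigma_1$.
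  On~$\Sigma_1\cong\PP^1\times\PP^1$ it vanishes at~$p_0,p_1,p_2$.
  No two of these points lie on a ruling, so it vanishes on~$\Sigma_1$.
  After subtracting a scalar, the endomorphism is thus of the form~$z_0\otimes v$ with~$v\in\CC^5$.
  As~$\ell$ and~$P$ are not contained in~$\Pi$,
  tangency forces~$v$ to lie in the affine cones over both.
  Hence~$v=0$.
\end{proof}

\begin{proposition}
  \label{proposition:fourfold}
  The fourfold~$X_4$ has a Fano degeneration with~$(-K_{\XX/\PP^1})^5=112$.
\end{proposition}

\begin{proof}
  Consider~$\mathcal{P}=\PP(\OO(1)^{\oplus 3}\oplus\OO^{\oplus 2})$ over~$\PP^1$,
  so that the~$x_i$ are sections of~$\OO(H+F)$ and the~$z_i$ are sections of~$\OO(H)$.
  We have~$H^4F=1$ and~$H^5=-3$.
  Moreover~$-K_{\mathcal{P}/\PP^1}=5H+3F$, whose fifth power is zero.

  The equations \eqref{equation:centers} are homogeneous,
  with~$Q_s$ of class~$2H+2F$,
  so they define three families of centers in~$\mathcal{P}$.
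  Let~$\XX$ be obtained by blowing them up in the same order as above.
  At each step the center is a local complete intersection which is flat over~$\PP^1$,
  so~$\XX$ is flat over~$\PP^1$, with fiber~$Y_0$ over~$0$.
  Over~$\PP^1\setminus\{0\}$ the coordinates~$x_0,x_1,x_2,sz_0,sz_1$
  identify~$\XX$ with the constant family~$X_4$.
  They are invariant when we scale~$s$ by~$\lambda$ and the~$z_i$ by~$\lambda^{-1}$.
  By Lemma~\ref{lemma:fourfold}, $\XX$ is a Fano degeneration.

  We apply \eqref{equation:blowup} three times,
  with~$r=5$, $k=c-1$, and with~$D$ the relative anticanonical class before the blowup.
  The data on the three centers are as follows.
  \begin{itemize}
    \item On the family of lines, $H^2=-1$ and~$HF=1$.
      We have~$D=5H+3F$, and the normal bundle has Chern roots~$H+F$, $H+F$, $H$.
    \item On the family of planes, $H^3=-2$ and~$H^2F=1$.
      We have~$D=5H+3F$, and the Chern roots are~$H+F$, $H$.
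    \item On the family of surfaces~$\widehat{\Sigma}_s$, $H^3=-4$ and~$H^2F=2$.
      Let~$e_i$ be the exceptional divisor over the section given by~$p_i$.
      The three sections are disjoint, $H$ has degree~$-1$ on them,
      and their normal bundles in the family of quadrics are~$\OO\oplus\OO(-1)$.
      Therefore
      \begin{equation}
        e_i^3=1,\qquad e_i^2H=1,\qquad e_i^2F=-1,\qquad e_iH^2=e_iHF=0.
      \end{equation}
      We have~$D=5H+3F-2e_0-e_1-e_2$, and the Chern roots are~$H$, $2H+2F-e_0$.
  \end{itemize}
  The resulting numbers are listed in Table~\ref{table:fourfold}.
  The three contributions add up to~$112$.
\end{proof}

\begin{table}[ht]
  \centering
  \begin{tabular}{lccc}
    \toprule
    center & $\int D^{5-c-j}s_j$ for~$j\geq 0$ & $\binom{5}{c+j}k^{c+j}$ & contribution \\
    \midrule
    $\ell$               & $5,\ -4,\ 2$        & $80,\ 80,\ 32$    & $-144$ \\
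    $P$                  & $-25,\ 15,\ -6,\ 2$ & $10,\ 10,\ 5,\ 1$ & $128$ \\
    $\widehat{\Sigma}_s$ & $-24,\ 10,\ 4,\ -8$ & $10,\ 10,\ 5,\ 1$ & $128$ \\
    \bottomrule
  \end{tabular}
  \caption{The contributions of the three blowups to~$(-K_{\XX/\PP^1})^5$.}
  \label{table:fourfold}
\end{table}

\subsection{A Fano fivefold}
Let~$p=(1:0:0:1)\in\PP^3$.
Using coordinates~$u,v$ on~$\PP^1$, $y_i$ on~$\PP^2$ and~$x_i$ on~$\PP^3$,
consider the divisor in~$\PP^1\times\PP^2\times\Bl_p\PP^3$ given by
\begin{equation}
  \label{equation:fivefold}
  u(x_0y_0+x_1y_1+sx_2y_2)+v(sx_1y_0+x_2y_1+x_3y_2)=0.
\end{equation}
We let~$X_5$ be this divisor for~$s=1$.
Write~$\zeta$, $H'$ and~$H$ for the hyperplane classes of~$\PP^1$, $\PP^2$ and~$\PP^3$,
and~$E$ for the exceptional divisor over~$p$.

\begin{lemma}
  \label{lemma:fivefold}
  The variety~$X_5$ is a Fano fivefold with acyclic tangent bundle.
  For~$s=0$ the divisor \eqref{equation:fivefold}
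  has two singular points and ample anticanonical class.
\end{lemma}

\begin{proof}
  For every~$s$ the anticanonical class
  is the restriction of the ample class~$\zeta+2H'+3H-2E$.
  The intersection with~$E$ is the smooth variety~$\{uy_0+vy_2=0\}\times\PP^2$,
  so there are no singular points on~$E$.
  For~$s=0$, the vanishing of the derivatives with respect to the~$x_i$
  gives~$v=y_0=y_1=0$ or~$u=y_1=y_2=0$.
  The remaining derivatives then give~$x_0=x_1=x_3=0$, respectively~$x_0=x_2=x_3=0$.

  For~$s=1$, the coefficients of~$u$ and~$v$ cut out
  the blowup~$B\subset\PP^2\times\PP^3$ of~$\PP^3$ along the standard twisted cubic.
  The point~$p$ is not on this curve,
  so the preimage~$\widehat{B}$ of~$B$ in~$\PP^2\times\Bl_p\PP^3$ is a smooth threefold,
  and~$X_5$ is the blowup along~$\widehat{B}$.
  The Koszul complex gives~$\chi(\OO_{\widehat{B}}(H+H'))=12-2=10$.
  So \eqref{equation:chi} gives~$\chi(\TT_{X_5})=8+12-2\cdot 10=0$.

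  A vector field on~$X_5$ comes from a pair of vector fields on~$\PP^2$ and~$\PP^3$
  which is tangent to~$B$ and to~$\PP^2\times\{p\}$.
  The second component preserves the twisted cubic, so it lies in~$\mathfrak{sl}_2$.
  It fixes~$p$, which corresponds to a binary cubic with three distinct roots, so it is zero.
  As~$B\to\PP^3$ is birational, the vector field then vanishes on~$B$.
  As~$B\to\PP^2$ is surjective, the first component is zero as well.
\end{proof}

\begin{proposition}
  \label{proposition:fivefold}
  The fivefold~$X_5$ has a Fano degeneration with~$(-K_{\XX/\PP^1})^6=1040$.
\end{proposition}

\begin{proof}
  Consider the bundles~$\PP(\OO(1)^{\oplus 2}\oplus\OO^{\oplus 2})$
  and~$\PP(\OO(1)\oplus\OO^{\oplus 2})$ over~$\PP^1$.
  On the first, $x_0,x_3$ have class~$H+F$ and~$x_1,x_2$ have class~$H$.
  On the second, $y_1$ has class~$H'+F$ and~$y_0,y_2$ have class~$H'$.
  Let~$\mathcal{Y}$ be the blowup of the first bundle along the section given by~$p$.
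  Then \eqref{equation:fivefold} defines a divisor~$\XX$ of class~$\zeta+H'+H+F$
  in the fiber product of~$\mathcal{Y}$, the second bundle, and a trivial~$\PP^1$-bundle.
  Over~$\PP^1\setminus\{0\}$ the coordinates~$(x_0,sx_1,sx_2,x_3)$ and~$(sy_0,y_1,sy_2)$
  identify it with the constant family~$X_5$,
  equivariantly for the action which scales~$s$ by~$\lambda$
  and~$x_1,x_2,y_0,y_2$ by~$\lambda^{-1}$.
  By Lemma~\ref{lemma:fivefold}, it is a Fano degeneration.

  Put~$\xi=H+F/2$ and~$\xi'=H'+F/3$, so that~$\xi^4=0$ and~$(\xi')^3=0$,
  and put~$D=3\xi-2E$.
  Then
  \begin{equation}
    [\XX]=\zeta+\xi'+\xi+F/6,
    \qquad
    -K_{\XX/\PP^1}=\zeta+2\xi'+D-F/6.
  \end{equation}
  Pushing forward to~$\mathcal{Y}$ amounts to taking the coefficient of~$\zeta(\xi')^2$.
  This gives
  \begin{equation}
    \begin{aligned}
      \frac{(-K_{\XX/\PP^1})^6}{6!}
      &=2\int_{\mathcal{Y}}\mathrm{e}^{D-F/6}\Bigl(2+\xi+\frac F6\Bigr)\\
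      &=2\Bigl(\frac{D^4}{12}+\frac{\xi D^3}{6}-\frac{FD^3}{36}-\frac{F\xi D^2}{12}\Bigr).
    \end{aligned}
  \end{equation}
  The section given by~$p$ has normal bundle~$\OO\oplus\OO(-1)^{\oplus 2}$,
  and~$\xi$ has degree~$-1/2$ on it.
  Hence~$E^4=-2$, $\xi E^3=-1/2$ and~$FE^3=1$, so that
  \begin{equation}
    D^4=16,\qquad\xi D^3=4,\qquad FD^3=19,\qquad F\xi D^2=9.
  \end{equation}
  We obtain~$(-K_{\XX/\PP^1})^6=6!\cdot 13/9=1040$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:dimensions}]
  Let~$\Delta$ be the del Pezzo surface of degree~5.
  It is K\"ahler--Einstein by \cite{TY87},
  so the second statement follows from Proposition~\ref{proposition:low}.

  Suppose that a Fano~$n$-fold~$X$ has acyclic tangent bundle,
  and a Fano degeneration~$\XX$ with~$(-K_{\XX/\PP^1})^{n+1}>0$.
  Then~$X\times\Delta$ has acyclic tangent bundle by the K\"unneth formula,
  and~$\XX\times\Delta$ is a Fano degeneration of it with
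  \begin{equation}
    (-K_{\XX\times\Delta/\PP^1})^{n+3}=5\binom{n+3}{2}(-K_{\XX/\PP^1})^{n+1}>0.
  \end{equation}
  Starting from Propositions~\ref{proposition:fourfold} and~\ref{proposition:fivefold}
  we reach every~$n\geq 4$, and we conclude by Theorem~\ref{theorem:criteria}.
\end{proof}

\end{document}
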